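\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\top}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\AMSE}{\mathrm{AMSE}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\hu}{\widehat{u}}
\newcommand{\hv}{\widehat{v}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\hth}{\widehat{\theta}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\uc}{\underline{c}}
\newcommand{\us}{\underline{s}}
\newcommand{\os}{\overline{s}}
\newcommand{\dnu}{\,\mathrm{d}\nu}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Matrix Denoising with Noise-Only Samples:\\ A Short Derivation of the Optimal Shrinker for Spiked F-Matrices}
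\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the estimation of a large low-rank matrix observed in Gaussian noise of unknown covariance, given an independent sample of pure noise. Gavish, Leeb and Romanov found the asymptotically optimal Whiten-Shrink-reColor (WSC) denoiser for this problem by computing the singular vector overlaps of a spiked F-matrix. Their computation uses asymptotic freeness and an entrywise analysis of the resolvent of a Wishart pencil. We give a short proof of their theorem that uses neither. The right singular vectors depend on the signal-free rows of the data only through the span of those rows, and the span of Gaussian rows is independent of their Gram matrix. As a result, the hardest quantity in the problem, the length of a recolored singular vector, is read off from a single chi-square variable. The only input from random matrix theory is Wachter's law and its upper edge. The squared overlaps come out as rational functions of the spike.
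\end{abstract}

\section{Introduction}

Data in imaging and signal processing often consist of a low-rank matrix plus noise with correlated coordinates. The correlation may be unknown even though the noise can be recorded on its own. This paper concerns the resulting estimation problem. A $p$-by-$n$ matrix $X$ of rank $r$ is to be recovered from a noisy copy $Y$. The noise columns are independent Gaussian vectors with an unknown covariance, proportional to $\Sigma$, and $m>p$ further columns of pure noise are available.

We work in the spiked model \cite{Joh}, where the dimensions grow proportionally and $r$ is fixed. In this regime, optimal rules for singular value shrinkage \cite{SN,Nad,GD} are derived from two kinds of limits:
\begin{enumerate}
\item \emph{Outlier locations:} a spike above a threshold produces a singular value outside the noise bulk, at a deterministic position.
\item \emph{Overlaps:} the associated singular vectors have deterministic inner products with the signal directions.
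\end{enumerate}

When $\Sigma$ is known, one can whiten $Y$, shrink the singular values, and undo the whitening. Leeb and Romanov \cite{LR} found the optimal rule of this \emph{Whiten-Shrink-reColor} (WSC) type. Gavish, Leeb and Romanov \cite{GLR} then solved the problem in which $\Sigma$ is replaced by the sample covariance $\hS$ of the pure noise. The whitened matrix $\hS^{-1/2}Y$ is now a \emph{spiked F-matrix}. Its bulk was found by Wachter \cite{Wac}, and outliers of spiked F-matrices are studied in \cite{NS,DJO,WY,ZHBH}. The overlaps are the main technical result of \cite{GLR}, and we know of no other proof of them. Bykhovskaya and Gorin \cite{BG} obtain overlaps in the related problem of canonical correlations, but note that the known link between the two problems concerns eigenvalues only.

The proof in \cite{GLR} adapts the $2r$-by-$2r$ determinant method of \cite{BN12} and imports from \cite{DJO} the limiting trace of the resolvent of a Wishart pencil. Its hardest part is the length of a recolored singular vector. Free probability reduces this length to two mixed traces, which are then evaluated by finding a deterministic equivalent for every diagonal entry of that resolvent.

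\paragraph{Contributions.}
\begin{enumerate}
\item \textbf{A short proof of the overlap theorem.} We prove \cite[Theorems 1--3]{GLR} in full, from three observations. First, a recolored left singular vector is a multiple of $Y\hv$, where $\hv$ is an eigenvector of $F=Y^\T\hS^{-1}Y$. Second, a Schur complement writes $F$ as a pure-noise F-matrix plus a positive matrix of rank $r$. Third, $\hv$ depends on the signal-free rows only through their span, so these rows act on $\hv$ with an explicit law (Lemma~\ref{lem:span}). The third observation replaces both the free probability and the mixed traces.
\item \textbf{Explicit formulas under weaker hypotheses.} The squared overlaps are given as rational functions of the spike. The signal directions may be deterministic, and $\Sigma$ need not have a limiting spectrum. We also treat singular vectors at or below the threshold.
\end{enumerate}

The individual tools are classical. Separating the signal rows from the others goes back to Paul \cite{Paul} in PCA; see \cite{WY} for F-matrices and \cite{DJO,BG} for related low-rank updates. Expressing an eigenvector through the unperturbed resolvent, and deducing that overlaps vanish below the threshold from a divergent integral at the edge, follows \cite{BN11}. The use of rotational symmetry to evaluate the effect of recoloring follows the known-covariance case \cite{LR}. The independence of a Gaussian Gram matrix and the row space is the fact behind the matrix Beta distribution \cite[Chapter 3]{Mui}. Our contribution is to apply it to the singular vectors.

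\paragraph{Paper outline.}
Section~\ref{sec:setup} fixes the model and notation. Section~\ref{sec:main} states the limit theorems and derives the shrinker. Section~\ref{sec:background} recalls Wachter's law, Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:discussion} concludes. Appendix~\ref{app:conc} records a standard concentration bound. Appendix~\ref{app:dict}, which the proofs do not use, checks that our formulas equal those of \cite{GLR}.

\section{Notation and problem setup}\label{sec:setup}

\subsection{Observation model}

Fix $r$ and $\Lambda=\diag(\sigma_1,\dots,\sigma_r)$ with $\sigma_k>0$. Let $U\in\R^{p\times r}$ and $V\in\R^{n\times r}$ have columns $u_k$ and $v_k$, and put $X=U\Lambda V^\T$. The data are
\[
Y=X+n^{-1/2}\Sigma^{1/2}Z,\qquad \hS=m^{-1}\Sigma^{1/2}Z'Z'^\T\Sigma^{1/2},
\]
where $Z\in\R^{p\times n}$ and $Z'\in\R^{p\times m}$ are independent, with i.i.d.\ standard Gaussian entries. As $p\to\infty$ we assume the following.
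\begin{enumerate}
\item \textbf{Dimensions:} $p/n\to\gamma\in(0,\infty)$ and $p/m\to\beta\in(0,1)$.
\item \textbf{Noise covariance:} $\Sigma$ is positive definite, $\|\Sigma\|$ is bounded, and $p^{-1}\tr\Sigma\to\mu$.
\item \textbf{Signal:} $U^\T U\to I$, $V^\T V\to I$, and
\[
\cT_p:=U^\T\Sigma^{-1}U\longrightarrow\cT=\diag(\tau_1,\dots,\tau_r),\qquad \tau_k>0.
\]
The effective spikes $\ell_k=\tau_k\sigma_k^2$ satisfy $\ell_1>\dots>\ell_r$. We write $L=\diag(\ell_1,\dots,\ell_r)$.
\end{enumerate}

\begin{remark}
We take $U,V,\Sigma$ to be deterministic; random ones independent of the noise are handled by conditioning. This covers the model of \cite{GLR}. There $u_k=p^{-1/2}D_kw_k$ with independent standard Gaussian vectors $w_k$, the norms of $D_k$ and $\Sigma^{-1}$ are bounded, $p^{-1}\|D_k\|_F^2\to1$, and $p^{-1}\tr(D_k^\T\Sigma^{-1}D_k)\to\tau_k$. The two conditions on $U$ then hold almost surely by Lemma~\ref{lem:conc}.
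\end{remark}

All limits of random quantities are almost sure, and $a\simeq b$ means $\|a-b\|\to0$.

\subsection{Whiten-Shrink-reColor denoisers}

Let $\hS^{-1/2}Y=\sum_k\hth_k\hu_k^w\hv_k^\T$ be the SVD of the whitened data, with $\hth_1>\hth_2>\cdots$. The singular values are almost surely distinct, since $Y$ has a density and is independent of $\hS$. For $k\le r$ we fix signs by $v_k^\T\hv_k\ge0$, breaking ties by a fixed rule. The recolored vectors and their normalizations are
\[
\tu_k=\hS^{1/2}\hu_k^w,\qquad \hu_k=\tu_k/\|\tu_k\|.
\]
A WSC denoiser has the form $\widehat X^\eta=\sum_k\eta_k\tu_k\hv_k^\T$, where the sum runs over the outlying singular values. Its asymptotic loss is $\AMSE(\eta)=\lim\|X-\widehat X^\eta\|_F^2$.

\subsection{Key definitions}

Set
\[
\kappa=\frac\beta\gamma=\lim\frac nm,\qquad \omega=\sqrt{\beta+\gamma-\beta\gamma},\qquad
\ell_*=\frac{\beta+\omega}{1-\beta},\qquad z_*=(1+\ell_*)^2,
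\]
and let $r^*=\#\{k:\ell_k>\ell_*\}$. For $\ell\ge\ell_*$ define four functions of $\ell$:
\begin{equation}\label{eq:defs}
\begin{aligned}
d&=(1-\beta)\ell-\beta, &\qquad z&=\frac{(1+\ell)(\gamma+\ell)}{d},\\
\Delta&=\ell(d-\beta)-\beta-\gamma, & \Gamma&=\gamma(d-\beta)+\beta+\gamma.
\end{aligned}
\end{equation}
Here $d\ge\omega>0$, $\Gamma=\gamma d+\omega^2>0$, and $\ell_*$ is the larger root of the quadratic $\Delta$. With a dot denoting the derivative in $\ell$, direct calculation gives
\begin{equation}\label{eq:zdot}
\dot z=\frac{\Delta}{d^2},\qquad (1+\ell)^2-z=\frac{(1+\ell)\Delta}{d}.
\end{equation}
Hence $\ell\mapsto z(\ell)$ is an increasing bijection from $(\ell_*,\infty)$ onto $(z_*,\infty)$. We also use two functions of $t\ge0$:
\[
\pi_\ell(t)=1+\ell+\kappa t,\qquad J(t)=\frac{(1+\kappa)t}{1+\kappa t}.
\]

\section{Main results}\label{sec:main}

\subsection{Singular values and vectors of a spiked F-matrix}

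The first theorem was known before \cite{GLR}; see \cite{NS,DJO}. We include it because our proof of the second builds on it.

\begin{theorem}\label{thm:values}
For $k\le r^*$, $\hth_k\to y_k:=\sqrt{z(\ell_k)}$. For each fixed $k>r^*$, $\hth_k\to\sqrt{z_*}$.
\end{theorem}

The second is the overlap theorem, \cite[Theorem 2]{GLR}.

\begin{theorem}\label{thm:vectors}
\textup{(a)} Let $k\le r^*$, and evaluate \eqref{eq:defs} at $\ell=\ell_k$. Then
\begin{align*}
v_k^\T\hv_k&\to\uc_k:=\sqrt{\frac{\Delta}{(1+\ell)d}}, &
u_k^\T\tu_k&\to c_k:=\sqrt{\frac{\Delta}{\tau_k\ell(\ell+\gamma)}},\\
\|\tu_k\|^2&\to q_k:=\frac{\Delta+\tau_k\mu\Gamma}{\tau_k\ell(\ell+\gamma)}, &
(u_k^\T\hu_k)^2&\to\rho_k:=\frac{\Delta}{\Delta+\tau_k\mu\Gamma}.
\end{align*}
\textup{(b)} Let $j,k\le r$. If $j\ne k$ or $k>r^*$, then $u_j^\T\tu_k\to0$ and $v_j^\T\hv_k\to0$.

\noindent\textup{(c)} For distinct $j,k\le r^*$, $\tu_j^\T\tu_k\to0$.
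\end{theorem}

\subsection{The optimal shrinker}

\begin{theorem}\label{thm:shrinker}
For $\eta\in\R^{r^*}$ the limit $\AMSE(\eta)$ exists. Its unique minimizer is
\[
\eta_k=\frac{\sigma_kc_k\uc_k}{q_k}=y_k\,\frac{\ell_k}{1+\ell_k}\,\rho_k,
\]
and its minimum is $\sum_{k\le r}\sigma_k^2-\sum_{k\le r^*}\sigma_k^2\uc_k^2\rho_k$. The corresponding coefficient of $\hu_k\hv_k^\T$ tends to $t_k=\sigma_kc_k\uc_k/\sqrt{q_k}$.
\end{theorem}

\begin{proof}
The $\hv_k$ are orthonormal, so by Theorem~\ref{thm:vectors},
\[
\|X-\widehat X^\eta\|_F^2=\|X\|_F^2+\sum_{k\le r^*}\bigl(\eta_k^2\|\tu_k\|^2-2\eta_k\tu_k^\T X\hv_k\bigr)
\to\sum_{k\le r}\sigma_k^2+\sum_{k\le r^*}\bigl(\eta_k^2q_k-2\eta_k\sigma_kc_k\uc_k\bigr).
\]
Minimize each quadratic, and use $c_k^2/q_k=\rho_k$ and $\sigma_k\uc_k/c_k=y_k\ell_k/(1+\ell_k)$.
\end{proof}

The optimal rule can be estimated from the data. For a small fixed $\varepsilon>0$, the number of $\hth_k$ above $\sqrt{z_*}+\varepsilon$ is eventually $r^*$. For these $k$, define $\widehat\ell_k>\ell_*$ by $z(\widehat\ell_k)=\hth_k^2$. Also $\widehat\mu=p^{-1}\tr\hS\to\mu$, by Lemma~\ref{lem:conc} applied to the vector of entries of $Z'$. Theorems~\ref{thm:values} and~\ref{thm:vectors} then give
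\[
\widehat\eta_k:=\hth_k\,\frac{\widehat\ell_k}{1+\widehat\ell_k}
\left(1-\frac{\widehat\mu\,\Gamma(\widehat\ell_k)}{\widehat\ell_k(\widehat\ell_k+\gamma)\|\tu_k\|^2}\right)\longrightarrow\eta_k .
\]

\section{Background on F-matrices}\label{sec:background}

We quote one result, which concerns pure noise and is also assumed in \cite{GLR}. The limit law is due to Wachter \cite{Wac}. See \cite[Section 4.4]{BS10} for almost sure convergence and the transform, and \cite[Theorem 1.1]{BS98} for the edge.

\begin{theorem}[Wachter's law]\label{thm:wachter}
Let $F_{\rm null}=n^{-1}Z^\T(Z'Z'^\T/m)^{-1}Z\in\R^{n\times n}$. Its empirical spectral distribution converges weakly to a law $\nu$ whose support has maximum $z_*$, and $\|F_{\rm null}\|\to z_*$. For $z>z_*$, with $b=(1-\beta)z+1-\gamma$,
\begin{equation}\label{eq:g}
g(z):=\int\frac{\mathrm d\nu(t)}{z-t}=\frac{\gamma\bigl(b-\sqrt{b^2-4z}\bigr)+2\beta z}{2z(\gamma+\beta z)}.
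\end{equation}
\end{theorem}

The substitution $z=z(\ell)$ removes the square root.

\begin{lemma}\label{lem:rational}
Let $\ell>\ell_*$, $z=z(\ell)$ and $g=g(z)$. Then
\begin{equation}\label{eq:int}
g=\frac{d}{\ell(1+\ell)},\qquad \int\frac{t\dnu}{z-t}=\frac\gamma\ell,\qquad
\int\frac{\pi_\ell\dnu}{z-t}=1-\beta,\qquad \int\frac{\pi_\ell\dnu}{(z-t)^2}=\frac g{\dot z}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda=1+\ell$. The definition of $z$ reads $\lambda^2-b\lambda+z=0$, and $\lambda$ is the larger root because $\lambda^2>z$ by \eqref{eq:zdot}. Using also $d=\ell-\beta\lambda$, we get
\begin{equation}\label{eq:root}
b-\sqrt{b^2-4z}=\frac{2z}{\lambda},\qquad \gamma+\beta z=\frac{\ell(\gamma+\beta\lambda)}{d}.
\end{equation}
Substituting in \eqref{eq:g} gives the first identity. The left side of the second is $zg-1=\gamma/\ell$. The left side of the third is therefore $(1+\ell)g+\kappa\gamma/\ell=(d+\beta)/\ell=1-\beta$. Differentiating the third in $\ell$ gives the fourth.
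\end{proof}

\section{Proofs of main results}\label{sec:proofs}

The $\hth_k^2$ and $\hv_k$ are the eigenvalues and eigenvectors of $F=Y^\T\hS^{-1}Y$. Since $\hS^{-1/2}Y\hv_k=\hth_k\hu_k^w$,
\begin{equation}\label{eq:recolor}
\tu_k=Y\hv_k/\hth_k .
\end{equation}
So it suffices to study $F$ and the vectors $Y\hv_k$.

\subsection{Proof of Theorem~\ref{thm:values}}

We first move the signal into $r$ rows. Complete $O_1=\Sigma^{-1/2}U\cT_p^{-1/2}$ to a deterministic orthogonal matrix $O=[O_1\ O_2]$. The matrices $Z_i=O_i^\T Z$ and $Z_i'=O_i^\T Z'$, $i=1,2$, are independent and standard Gaussian. The row blocks of $W=O^\T\Sigma^{-1/2}Y$ and the blocks of $S=O^\T\Sigma^{-1/2}\hS\Sigma^{-1/2}O$ are
\[
W_1=\cT_p^{1/2}\Lambda V^\T+Z_1/\sqrt n,\qquad W_2=Z_2/\sqrt n,\qquad S_{ij}=Z_i'Z_j'^\T/m .
\]
We have $F=W^\T S^{-1}W$, and block inversion of $S$ gives
\begin{equation}\label{eq:schur}
F=F_0+HC^{-1}H^\T,
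\end{equation}
where
\[
F_0=W_2^\T S_{22}^{-1}W_2,\qquad H=W_1^\T-W_2^\T S_{22}^{-1}S_{21},\qquad C=S_{11}-S_{12}S_{22}^{-1}S_{21}.
\]
Here $C=Z_1'\Pi Z_1'^\T/m$, where $\Pi$ projects onto $\ker Z_2'$ and has rank $m-p+r$. Hence $C\to(1-\beta)I$ by Lemma~\ref{lem:conc}.

Taking $\Lambda=0$ in \eqref{eq:schur} shows that $F_{\rm null}-F_0$ is positive semidefinite of rank at most $r$. By interlacing and Theorem~\ref{thm:wachter}, the spectral distribution of $F_0$ tends to $\nu$, and its $k$th largest eigenvalue tends to $z_*$ for each fixed $k$.

\begin{lemma}\label{lem:forms}
Let $f$ be continuous on a neighborhood of $[0,z_*]$, and write $f_0=f(F_0)$ and $\nu(f)=\int f\dnu$. Then
\begin{align*}
V^\T f_0V&\to\nu(f)I, & W_1f_0W_1^\T&\to\nu(f)(I+L),\\
V^\T f_0H&\to\nu(f)L^{1/2}, & W_1f_0H&\to\nu(f)(I+L),
\end{align*}
and $H^\T f_0H\to\diag\bigl(\nu(f\pi_{\ell_1}),\dots,\nu(f\pi_{\ell_r})\bigr)$. In particular, $\|W_1\|$ and $\|H\|$ stay bounded.
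\end{lemma}

\begin{proof}
Since $\|F_0\|\to z_*$, we may assume that $f$ is continuous on $\R$ with compact support. Write
\[
W_1^\T=V\Lambda\cT_p^{1/2}+G,\qquad H=W_1^\T-G',\qquad G=Z_1^\T/\sqrt n,\qquad G'=W_2^\T S_{22}^{-1}Z_2'Z_1'^\T/m .
\]
Given $(Z_2,Z_2')$, the $2r$ columns of $G$ and $G'$ are independent centered Gaussian vectors. Those of $G$ have covariance $I/n$, and those of $G'$ have covariance $F_0/m$. By Lemma~\ref{lem:conc},
\[
G^\T f_0G\to\nu(f)I,\qquad G'^\T f_0G'\to\kappa\,\nu(tf)I,
\]
and $V^\T f_0G$, $V^\T f_0G'$ and $G^\T f_0G'$ tend to zero.

The law of $F_0$ is invariant under orthogonal conjugation, because the law of $Z_2$ is invariant under right rotations. So for a fixed unit vector $v$, the law of $v^\T f_0v-n^{-1}\tr f_0$ is unchanged if $v$ is replaced by an independent uniform unit vector. Lemma~\ref{lem:conc} and polarization give $V^\T f_0V\to\nu(f)I$. Now expand each form and use $\Lambda\cT_p^{1/2}\to L^{1/2}$.
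\end{proof}

Fix $\ell>\ell_*$, and let $z=z(\ell)$ and $R=(z-F_0)^{-1}$, which is positive definite for large $p$. Since $\pi_{\ell_j}=\pi_\ell+\ell_j-\ell$, Lemma~\ref{lem:forms} and the third identity in \eqref{eq:int} give
\begin{equation}\label{eq:secular}
H^\T RH-C\longrightarrow g(z)\,(L-\ell I).
\end{equation}
Put $K=R^{1/2}HC^{-1/2}$. Then $F-z$ is congruent to $KK^\T-I$, and $H^\T RH-C$ is congruent to $K^\T K-I$, so the two have equally many positive eigenvalues. Thus, if $\ell\notin\{\ell_1,\dots,\ell_r\}$, then eventually exactly $\#\{j:\ell_j>\ell\}$ eigenvalues of $F$ exceed $z(\ell)$.

Let $\ell$ range over a countable dense set. This gives $\hth_k^2\to z(\ell_k)$ for $k\le r^*$, and $\limsup\hth_k^2\le z_*$ for $k>r^*$. The matching lower bound follows from $F\succeq F_0$. \qed

\subsection{Proof of Theorem~\ref{thm:vectors}}

Let $B=[Z_2\ Z_2']\in\R^{(p-r)\times(n+m)}$ collect the signal-free rows of both samples, and let $P$ be the orthogonal projection onto its row space. Replacing $B$ by $AB$ with $A$ invertible does not change $F=W^\T S^{-1}W$. Therefore \emph{$F$ and the $\hv_k$ are functions of $(Z_1,Z_1',P)$.} The next lemma, which is the heart of the proof, describes $Yx$ for every vector $x$ of this kind.

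\begin{lemma}\label{lem:span}
Let $x\in\R^n$ be a measurable function of $(Z_1,Z_1',P)$ with $\|x\|\le2$. Then
\begin{gather}
\|W_2x\|^2\simeq x^\T J(F_0)x,\label{eq:length}\\
U^\T Yx\simeq\cT^{-1/2}W_1x,\qquad \|Yx\|^2\simeq\|\cT^{-1/2}W_1x\|^2+\mu\,x^\T J(F_0)x.\label{eq:Yx}
\end{gather}
\end{lemma}

\begin{proof}
Let $Q=(BB^\T)^{-1/2}B$, so that $P=Q^\T Q$. Right rotations preserve the law of $B$ and fix $BB^\T$. So, given $BB^\T$, the matrix $Q$ is uniform among matrices with orthonormal rows. In particular $Q$ is independent of $BB^\T$.

Put $\bar x=(x,0)\in\R^{n+m}$ and $a=Q\bar x$. Then $a$ is independent of $BB^\T$, and
\[
n\|W_2x\|^2=\|B\bar x\|^2=a^\T BB^\T a .
\]
For any fixed $a$, the right side has the law of $\|a\|^2\chi^2_{n+m}$. Hence it equals $\|a\|^2$ times a $\chi^2_{n+m}$ variable for our random $a$ as well. With $K=(Z_2'Z_2'^\T)^{-1/2}Z_2$ we have $K^\T K=(n/m)F_0$, so
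\[
\|a\|^2=\bar x^\T P\bar x=x^\T K^\T(I+KK^\T)^{-1}Kx=x^\T nF_0(m+nF_0)^{-1}x .
\]
Since $\chi^2_{n+m}/(n+m)\to1$ by Lemma~\ref{lem:conc}, and $n/m\to\kappa$, this proves \eqref{eq:length}.

Left rotations also preserve the law of $B$. They fix $P$, and therefore $x$. So $W_2x=\|W_2x\|\,\xi$ with $\xi$ uniform on the unit sphere of $\R^{p-r}$, and
\[
Yx=\Sigma^{1/2}OWx=U\cT_p^{-1/2}W_1x+\|W_2x\|\,\Sigma^{1/2}O_2\xi .
\]
By Lemma~\ref{lem:conc}, $U^\T\Sigma^{1/2}O_2\xi\to0$ and $\|\Sigma^{1/2}O_2\xi\|^2\simeq(p-r)^{-1}\tr(O_2^\T\Sigma O_2)\to\mu$. Together with $U^\T U\to I$ and \eqref{eq:length}, this gives \eqref{eq:Yx}.
\end{proof}

We need one more integral.

\begin{lemma}\label{lem:J}
For $\ell>\ell_*$ and $z=z(\ell)$, $\displaystyle\int\frac{J\pi_\ell\dnu}{(z-t)^2}=\frac{\Gamma}{\ell^2\dot z}$.
\end{lemma}

\begin{proof}
Take the deterministic vector $x=v_1$ in \eqref{eq:length}. The left side tends to $\gamma$, so $\nu(J)=\gamma$ by Lemma~\ref{lem:forms}. Integrating the identity
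\[
(1+\kappa z)\frac{J(t)}{z-t}=\frac{(1+\kappa)t}{z-t}+\kappa J(t)
\]
and using \eqref{eq:int} and \eqref{eq:root} gives $\int J\dnu/(z-t)=\gamma d/\ell^2$. Differentiate this identity and the second one in \eqref{eq:int} with respect to $\ell$:
\[
\dot z\int\frac{J\dnu}{(z-t)^2}=\frac{\gamma(d-\beta)}{\ell^3},\qquad \dot z\int\frac{t\dnu}{(z-t)^2}=\frac{\gamma}{\ell^2}.
\]
The claim follows from $J\pi_\ell=\ell J+(1+\kappa)t$ and $(1+\kappa)\gamma=\beta+\gamma$.
\end{proof}

Now fix $k\le r$, and let $\alpha=C^{-1}H^\T\hv_k$, a bounded vector in $\R^r$. By \eqref{eq:schur}, $(\hth_k^2-F_0)\hv_k=H\alpha$. Hence, for any $z>z_*$ and $R=(z-F_0)^{-1}$,
\begin{equation}\label{eq:eigvec}
\hv_k=RH\alpha+(z-\hth_k^2)R\hv_k .
\end{equation}

\paragraph{Above the threshold.}
Let $k\le r^*$, and take $\ell=\ell_k$, $z=z(\ell)$ and $g=g(z)$. The last term of \eqref{eq:eigvec} tends to zero by Theorem~\ref{thm:values}. Multiplying by $H^\T$ gives $(H^\T RH-C)\alpha\to0$, so $\alpha_j\to0$ for $j\ne k$ by \eqref{eq:secular}. With $e_k$ the $k$th coordinate vector of $\R^r$, we obtain
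\begin{equation}\label{eq:rep}
\hv_k\simeq\alpha_kRHe_k .
\end{equation}
Lemmas~\ref{lem:rational}, \ref{lem:forms} and~\ref{lem:J} now give
\[
1\simeq\alpha_k^2\frac g{\dot z},\qquad V^\T\hv_k\simeq\alpha_k\sqrt\ell\,g\,e_k,\qquad
W_1\hv_k\simeq\alpha_k\frac d\ell\,e_k,\qquad \hv_k^\T J(F_0)\hv_k\simeq\alpha_k^2\frac{\Gamma}{\ell^2\dot z}.
\]
The first two relations and our sign convention force $\alpha_k\to\sqrt{\dot z/g}$. Since $\dot z=\Delta/d^2$,
\[
V^\T\hv_k\to\sqrt{\ell g\dot z}\;e_k=\uc_ke_k,\qquad W_1\hv_k\to\sqrt{\frac{\Delta}{\ell^2g}}\;e_k,\qquad
\hv_k^\T J(F_0)\hv_k\to\frac{\Gamma}{\ell^2g}.
\]
Insert these limits in \eqref{eq:Yx} with $x=\hv_k$, and use \eqref{eq:recolor}. As $\hth_k^2\to z$ and $\ell^2gz=\ell(\ell+\gamma)$, we get
\[
U^\T\tu_k\to c_ke_k,\qquad \|\tu_k\|^2\to q_k .
\]
This proves (a), since $\rho_k=c_k^2/q_k$, and it proves (b) for $k\le r^*$.

For distinct $j,k\le r^*$, the limits of $W_1\hv_j$ and $W_1\hv_k$ lie on different coordinate axes. Also $\hv_j^\T J(F_0)\hv_k\to0$ by \eqref{eq:rep}, because $H^\T f(F_0)H$ has a diagonal limit. Applying \eqref{eq:Yx} to $x=\hv_j\pm\hv_k$ proves (c).

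\paragraph{At or below the threshold.}
Let $r^*<k\le r$, so that $\hth_k^2\to z_*$. Put $M(z)=\int(z-t)^{-2}\dnu$. As $\ell\downarrow\ell_*$, we have $\dot z\to0$, while $g$ has a finite positive limit. Therefore, as $z\downarrow z_*$,
\[
M(z)\to\infty,\qquad (z-z_*)^2M(z)\le(z-z_*)g(z)\to0,
\]
where the first limit comes from the last identity in \eqref{eq:int}.

For fixed $z>z_*$ we have $\|(z-\hth_k^2)R\|\to1$, so \eqref{eq:eigvec} gives $\limsup\|RH\alpha\|\le2$. By Lemma~\ref{lem:forms}, $\lim H^\T R^2H\succeq M(z)I$. Hence $\limsup\|\alpha\|^2\le4/M(z)$, and letting $z\downarrow z_*$ along a sequence shows that $\alpha\to0$. For $A=V$ or $A=W_1^\T$, equation \eqref{eq:eigvec} and Lemma~\ref{lem:forms} then give
\[
\limsup\|A^\T\hv_k\|^2\le(z-z_*)^2\lim\|A^\T R^2A\|\le(1+\ell_1)(z-z_*)^2M(z).
\]
Letting $z\downarrow z_*$ again, we get $V^\T\hv_k\to0$ and $W_1\hv_k\to0$. Then $U^\T\tu_k\to0$ by \eqref{eq:Yx} and \eqref{eq:recolor}, which completes (b). \qed

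\section{Discussion and conclusion}\label{sec:discussion}

The difficulty in WSC denoising with an estimated covariance is that $\hS$ enters twice, in the whitening and in the recoloring. Identity \eqref{eq:recolor} removes the second occurrence. The first is invariant under invertible operations on the signal-free rows, and Lemma~\ref{lem:span} converts this invariance into a formula for $\|Y\hv_k\|$. What remains is a rank-$r$ perturbation of a matrix with Wachter's law.

Two special cases serve as checks. If $\Sigma=I$, then $q_k=1-\beta-2\beta/\ell_k$. If we also set $\beta=0$ formally, then $\uc_k^2=(\ell_k^2-\gamma)/(\ell_k^2+\ell_k)$ and $\rho_k=(\ell_k^2-\gamma)/(\ell_k^2+\gamma\ell_k)$, the white-noise overlaps of \cite{BN12}.

Like the proof in \cite{GLR}, ours needs Gaussian noise. The experiments reported there suggest that the formulas hold for other light-tailed distributions. The present argument does not address that question.

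\appendix

\section{An auxiliary concentration lemma}\label{app:conc}

\begin{lemma}\label{lem:conc}
Let $K\in\R^{N\times N}$ and $a\in\R^N$ have norms bounded by a constant, and let $p=O(N)$. Let $\xi,\xi'$ be independent of each other and of $(K,a)$, each either $\mathcal N(0,I/N)$ or uniform on the unit sphere. Then
\[
\xi^\T K\xi-N^{-1}\tr K,\qquad a^\T\xi,\qquad \xi^\T K\xi'
\]
have fourth moments $O(N^{-2})$. Consequently, any random variables with these laws tend to zero almost surely.
\end{lemma}

\begin{proof}
Condition on $(K,a)$ and first take $\xi$ Gaussian. After diagonalizing $K+K^\T$, the first quantity is a sum of $N$ independent centered terms, each with $L^4$ norm $O(1/N)$. The second is Gaussian with variance $O(1/N)$. Both bounds follow. They pass to the sphere, with $K$ replaced by $K-N^{-1}(\tr K)I$, because the length of a Gaussian $\xi$ is independent of its direction and has even moments at least $1$. The third quantity reduces to the second by conditioning on $\xi'$. The last claim follows from Markov's inequality and the Borel--Cantelli lemma.
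\end{proof}

\section{Agreement with the original formulas}\label{app:dict}

In the notation of \cite{GLR}, $\ell_*=\sigma_{\rm thresh}^2$, $z_*=\theta_{\max}^2$ and $z(\ell)=\Xi(\sqrt\ell)^2$. The overlaps are expressed there through the following functions of $z>z_*$, where $b$ is as in \eqref{eq:g} and a prime denotes the derivative in $z$:
\begin{gather*}
\us=-g,\qquad \os=\frac{z\us+1-\gamma}{\gamma z},\qquad
\zeta=-\frac{b-2(1-\gamma)-\sqrt{b^2-4z}}{2\omega^2z},\qquad \psi=z\us\zeta,\qquad \varphi=zg\,\os^2,\\
\Upsilon_1=\frac{A(g)}z,\qquad \Upsilon_2=\frac{1+\gamma(z\zeta)'}{z^2}\,\frac{\mathrm dA}{\mathrm dw}(g),\qquad
E=-\gamma|\zeta|(z\Upsilon_1)'+zg\,(\Upsilon_2-\os^2).
\end{gather*}
Here $A(w)=1+w+w^2\mathsf m(w)$, and the Marchenko--Pastur transform $\mathsf m(w)$ is the smaller root of $\beta w\mathsf m^2-(1-\beta-w)\mathsf m+1=0$. With all functions evaluated at $y_k^2$, \cite[Theorem 2]{GLR} states that
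\[
\uc_k^2=\frac{\us\psi}{\psi'},\qquad c_k^2=\frac{\varphi}{\tau_k|\psi'|},\qquad
q_k=\frac{\mu E+\varphi/\tau_k}{|\psi'|},\qquad \rho_k=\frac{\varphi}{\tau_k\mu E+\varphi}.
\]
It also gives the limit of $(u_k^\T\tu_k)(v_k^\T\hv_k)$ as $-y_k\os\,\us\sqrt{\psi/\tau_k}/\psi'$, which is the positive square root of the product of the first two expressions. All five formulas therefore follow from Theorem~\ref{thm:vectors} and the next lemma.

\begin{lemma}\label{lem:dict}
At $z=z(\ell)$ with $\ell>\ell_*$, we have $\psi'<0$ and
\[
\frac{\us\psi}{\psi'}=\frac{\Delta}{(1+\ell)d},\qquad \frac{\varphi}{|\psi'|}=\frac{\Delta}{\ell(\ell+\gamma)},\qquad
\frac{E}{|\psi'|}=\frac{\Gamma}{\ell(\ell+\gamma)}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:root}, the numerator of $\zeta$ is $2[(\gamma+\ell)/d-(1-\gamma)]=2\omega^2(1+\ell)/d$. With $zg=(\ell+\gamma)/\ell$, this gives
\[
\zeta=-\frac1{\ell+\gamma},\qquad \psi=\frac1\ell,\qquad \psi'=-\frac{d^2}{\ell^2\Delta},\qquad
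z\os=-\frac{1+\ell}\ell,\qquad \varphi=\frac{d^2}{\ell^3(\ell+\gamma)}.
\]
The first two identities follow.

At $w=g$, the roots of the quadratic for $\mathsf m$ are $(1+\ell)/d$ and $\ell/\beta$, as one checks from their sum and product. The first is the smaller, because $\ell d-\beta(1+\ell)=\Delta+\gamma>0$. So $g\,\mathsf m(g)=1/\ell$ and
\[
z\Upsilon_1=A(g)=1+\frac d{\ell^2},\qquad -\frac{(z\Upsilon_1)'}{|\psi'|}=\frac{d-\beta}{\ell}.
\]
Next, $z+\gamma z\zeta=z\ell/(\ell+\gamma)=1/g$, so $1+\gamma(z\zeta)'=-g'/g^2$. By the chain rule, $\Upsilon_2=-(z\Upsilon_1)'/(zg)^2$. Since $\gamma|\zeta|+1/(zg)=1$, we obtain $E=-(z\Upsilon_1)'-\varphi$. Therefore
\[
\frac E{|\psi'|}=\frac{(\ell+\gamma)(d-\beta)-\Delta}{\ell(\ell+\gamma)}=\frac{\Gamma}{\ell(\ell+\gamma)}.\qedhere
\]
\end{proof}

The same substitutions turn Theorem~\ref{thm:shrinker} with $r^*=r$ into \cite[Theorem 3]{GLR}. The arXiv statement of that theorem has two misprints, as its proof shows. The arguments of $E$ and $\varphi$ should be $y_k^2$, and the factor $|\psi'|$ in $t_k$ should be $|\psi'|^{1/2}$.

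\end{document}
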